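\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\e}{\eta}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tSs}{\widetilde{\mathcal{S}}}
\newcommand{\tUs}{\widetilde{\mathcal{U}}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\arraystretch}{1.25}
\begin{document}

\title[Integral points via a quadratic congruence]
{Integral points on a singular del Pezzo surface via a quadratic congruence}
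\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Derenthal and Wilsch established an integral version of Manin's conjecture
  for six boundaries on a quartic del Pezzo surface of type $\Ab_1+\Ab_3$. We
  give a short elementary proof of their six asymptotic formulas, which also
  removes the factor $\log\log B$ from the error terms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manin's conjecture on rational points of bounded height has a counterpart for
integral points, developed by Chambert-Loir and Tschinkel~\cite{CLT},
Wilsch~\cite{Wil}, and Santens~\cite{San}. Its systematic study on del Pezzo
surfaces began with the work of Derenthal and Wilsch~\cite{DW}, whose main
theorem confirms it for six boundaries on a singular quartic surface. Since
then, Ortmann~\cite{Ort} has treated another quartic surface, and Bernert and
Derenthal~\cite{BD} the split smooth quintic. One of the six original cases
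has been extended to all number fields, with a streamlined counting argument,
by Bernert, Derenthal, Ortmann, and Wilsch~\cite{BDOW}.

The proof in~\cite{DW} lifts the points and their heights to a universal
torsor with nine coordinates. It then sums over these coordinates using the
machinery of~\cite{Der09}, and analyzes the resulting integrals in up to seven
variables. The argument in~\cite{BDOW} also takes place on universal torsors.
We show that over $\QQ$, one can count in the original coordinates instead.
All six cases follow from the solution of one quadratic congruence and one
elementary mean value estimate, both proved in full below.

\subsection{The counting problem}

The equations
\begin{equation}\label{eq:S}
  x_0^2+x_0x_3+x_2x_4=x_1x_3-x_2^2=0
\end{equation}
define a surface $S\subset\PP^4_\QQ$ that is singular at $Q_1=(0:1:0:0:0)$ and
$Q_2=(0:0:0:0:1)$. Its hyperplane section $x_2=0$ is the union of its three
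lines
\[
  L_1=\{x_0=x_2=x_3=0\},\quad L_2=\{x_0=x_1=x_2=0\},\quad
  L_3=\{x_0+x_3=x_1=x_2=0\}.
\]
Here are the six boundaries $Z_i$, with the condition for a point to be
integral away from $Z_i$ and the corresponding log-anticanonical height.
\[
\begin{array}{c|c|l|l}
  i & Z_i & \text{integrality condition} & H_i(\xx)\\ \hline
  1 & Q_1 & \gcd(x_0,x_2,x_3,x_4)=1 & \max\{|x_0|,|x_2|,|x_3|,|x_4|\}\\
  2 & Q_2 & \gcd(x_0,x_1,x_2,x_3)=1 & \max\{|x_0|,|x_1|,|x_2|,|x_3|\}\\
  3 & Q_1\cup Q_2 & \text{both of the above}
    & \max\{|x_0|,|x_2|,|x_3|,\min\{|x_1|,|x_4|\}\}\\
  4 & L_1 & \gcd(x_0,x_2,x_3)=1 & \max\{|x_0|,|x_2|,|x_3|\}\\
  5 & L_2 & \gcd(x_0,x_1,x_2)=1 & \max\{|x_0|,|x_1|,|x_2|\}\\
  6 & L_3 & \gcd(x_0+x_3,x_1,x_2)=1 & \max\{|x_0+x_3|,|x_1|,|x_2|\}
\end{array}
\]
Let $N_i(B)$ be the number of solutions $\xx\in\ZZ^5$ of~\eqref{eq:S} with
$x_2>0$ and $H_i(\xx)\le B$ that satisfy the $i$th integrality condition.

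\begin{theorem}\label{thm:concrete}
  For $i\in\{1,\dots,6\}$ and $B\ge2$, we have
  \[
    N_i(B)=C_i\Bigl(\prod_p\omega_{i,p}\Bigr)B(\log B)^{r_i}
    +O\bigl(B(\log B)^{r_i-1}\bigr),
  \]
  with the following constants:
  \[
  \begin{array}{c|c|c|l}
    i & r_i & C_i & \omega_{i,p}\\ \hline
    1 & 5 & 13/4320 & (1-1/p)^5(1+5/p)\\
    2 & 4 & 1/32 & (1-1/p)^3(1+3/p)\\
    3 & 3 & 1/8 & (1-1/p)^2(1+2/p-1/p^2)\\
    4 & 2 & 2 & (1-1/p)(1+1/p)\\
    5,6 & 3 & 7/24 & (1-1/p)^2(1+2/p)
  \end{array}
  \]
\end{theorem}

This is~\cite[Theorem~1]{DW}, with error terms that are smaller by a factor
$\log\log B$. As observed there, the substitution
$\xx\mapsto(x_0+x_3,-x_1,x_2,-x_3,x_4)$ carries the sixth problem to the
fifth. We therefore assume $i\le5$ in all proofs.

\subsection{The expected asymptotic formula}

Let $\tS$ be the minimal desingularization of $S$, with canonical class $K$.
Let $D_i$ be the reduced preimage of $Z_i$, and let $\tU_i=\tS\setminus D_i$,
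with the integral model $\tUs_i$ described in Section~\ref{sec:constant}. The
letter $A$ denotes a face of maximal dimension of the Clemens complex, that
is, a set of as many components of $D_i$ as possible with nonempty
intersection $D_A$. The prediction of~\cite{CLT,Wil}, in the form given
in~\cite[\S\,1.2]{DW}, involves the number $b_i=\rk\Pic\tU_i+\#A$ and the
constants
\[
  c_{i,\fin}=\prod_p\Bigl(1-\frac1p\Bigr)^{\rk\Pic\tU_i}
    \tau_{i,p}(\tUs_i(\ZZ_p)),
  \qquad
  c_{i,\infty}=\sum_A\alpha_{i,A}\,\tau_{i,A}(D_A(\RR)).
\]
Here, $\tau_{i,p}$ is the Tamagawa measure of the metric on $-K-D_i$ that
defines the height, and $\tau_{i,A}$ is $2^{\#A}$ times the measure that this
metric induces on $D_A(\RR)$ by adjunction. Moreover,
\[
  \alpha_{i,A}=\vol\{t\in(\Eff\tU_{i,A})^\vee\mid\langle t,-K-D_i\rangle=1\},
\]
where $\tU_{i,A}$ is obtained from $\tS$ by deleting the components of $D_i$
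that are not in $A$. The volume is normalized by the lattice dual to
$\Pic\tU_{i,A}$. We also recover~\cite[Theorem~2]{DW}:

\begin{theorem}\label{thm:abstract}
  In all six cases, $N_i(B)\sim c_{i,\infty}c_{i,\fin}B(\log B)^{b_i-1}$ as
  $B\to\infty$.
\end{theorem}

\subsection{Strategy of the proof}

In Section~\ref{sec:congruence}, we fix $m=x_3$ and $n=x_2$. The possible
values of $x_0$ are then roots of the congruence $x(x+m)\equiv0\pmod n$, and
their density $f_i(m,n)$ is multiplicative. Summing over $x_0$ corresponds to
the first summation on the torsor in~\cite{Der09,DW}, but we do not split $m$
and $n$ into factors subject to coprimality conditions.

In Section~\ref{sec:counting}, we write the Dirichlet series of $f_i$ as a
product of zeta functions and an absolutely convergent factor. Sums of $f_i$
then become harmonic sums, each of which lies between the volumes of two
dilates of a polytope. Such factorizations are familiar from the work of de la
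Bret\`eche~\cite{Bre}, and Le Boudec~\cite[\S\,2]{LB} compares harmonic sums
with polytopes in a similar spirit.

In Section~\ref{sec:volumes}, we finish the proof of
Theorem~\ref{thm:concrete}. The first and third heights, which need separate
integral estimates in~\cite[\S\,5]{DW}, are both handled by one observation:
the set $|x(x+m)|\le T^2$ lies between the intersection and the union of two
intervals of length $2T$.

Section~\ref{sec:constant} evaluates the predicted constants and is needed
only for Theorem~\ref{thm:abstract}. It is the only section that uses the
geometry of $\tS$ or any results from the literature.

\section{Passage to a quadratic congruence}\label{sec:congruence}

If $x_2>0$, then $x_3\ne0$. Changing the signs of $x_0,x_1,x_3$ preserves all
our conditions, so we may count the solutions with $x_3>0$ and multiply by
$2$. These have the form
\begin{equation}\label{eq:param}
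  \xx=\Bigl(x,\ \frac{n^2}{m},\ n,\ m,\ -\frac{x(x+m)}{n}\Bigr)
\end{equation}
with $x\in\ZZ$ and positive integers $m,n$.

Fix $i,m,n$. We call $x\in\ZZ$ \emph{admissible at $p$} if the
coordinates~\eqref{eq:param} are $p$-integral and each gcd in the $i$th
integrality condition has an argument that is a $p$-adic unit. We have to
count the $x$ that are admissible at all primes and satisfy $H_i(\xx)\le B$.

\begin{lemma}\label{lem:local}
  Let $v$ be the $p$-adic valuation, $a=v(m)$, and $b=v(n)$. If $a=b=0$, then
  every $x$ is admissible at $p$. Otherwise, the set of admissible $x$ is the
  disjoint union of the sets given by those rows of the following table that
  apply to $i$ and $(a,b)$, where $c$ denotes a positive integer.
  \[
  \begin{array}{l|l|l|l|l}
    i & (a,b) & \text{condition on } x & \text{density} & \text{total}\\ \hline
    1,\dots,5 & a=0<b & v(x+m)\ge b & p^{-b} & \frac1{p-1}\\
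    1,\dots,4 & a=0<b & v(x)\ge b & p^{-b} & \frac1{p-1}\\
    2,5 & a=2b>0 & v(x)\ge b/2 & p^{-\lceil b/2\rceil} & \frac2{p-1}\\
    3 & b=2c,\ a=4c & v(x)=c & (1-\frac1p)p^{-c} & \frac1p\\
    1 & b=2c,\ c<a\le4c & v(x)=c & (1-\frac1p)p^{-c} & \frac3{p-1}\\
    1 & b=2a>0 & v(x)=v(x+m)=a & (1-\frac2p)p^{-a} & \frac{1-2/p}{p-1}\\
    1 & b>2a>0 & b-a\in\{v(x),v(x+m)\} & 2(1-\frac1p)p^{a-b} & \frac{2/p}{p-1}
  \end{array}
  \]
  The last column is the sum of the densities over all $(a,b)$ in that row.
\end{lemma}

\begin{proof}
  The coordinates are $p$-integral if and only if $a\le2b$ and
  $v(x)+v(x+m)\ge b$. The case $a=b=0$ is clear because $x_2$ occurs in every
  gcd.

  If $a=0<b$, then $p^b$ must divide one of $x$ and $x+m$, and the other is a
  unit. Since $x_3$ is a unit, there is no further condition for $i\le4$. For
  $i=5$, we need $p\nmid x$.

  If $0<a\le2b$, then $p$-integrality forces $p$ to divide $x_0,x_2,x_3$. This
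  excludes $i=4$. For $i=2,5$, we need $p\nmid x_1$, that is, $a=2b$, and the
  congruence becomes $p^b\mid x^2$. For $i=1$, we need $p\nmid x_4$, that is,
  $v(x)+v(x+m)=b$. Now either $v(x)=v(x+m)<a$, or $\min\{v(x),v(x+m)\}=a$. The
  first alternative gives the fifth row, and the second gives the last two.
  For $i=3$, we combine the conditions for $i=1$ and $i=2$.

  The densities can be read off from the conditions, and the totals follow
  from geometric series and $\sum_{c\ge1}cp^{-c}=p/(p-1)^2$.
\end{proof}

Let $f_{i,p}(a,b)$ be the density of the integers that are admissible at $p$,
and put
\[
  f_i(m,n)=\prod_pf_{i,p}(v_p(m),v_p(n)),\qquad
  \ell_i(m,n)=\vol\{x\in\RR\mid H_i(\xx)\le B\},
\]
with $\xx$ as in~\eqref{eq:param}. Note that $f_i(m,n)=0$ unless $m\mid n^2$.

\begin{lemma}\label{lem:first}
  We have
  \[
    N_i(B)=2\sum_{m,n}f_i(m,n)\ell_i(m,n)+O\bigl(B(\log B)^{r_i-1}\bigr).
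  \]
\end{lemma}

\begin{proof}
  By the table, the indicator function of admissibility at $p$ is a signed sum
  of at most four indicator functions of residue classes modulo powers of $p$.
  Multiply these expressions over all $p$. By the Chinese remainder theorem,
  the result is a signed sum of residue classes, say with $\kappa(m,n)$ terms.
  The condition $H_i(\xx)\le B$ forces $n\le B$ and defines at most two
  intervals in $x$. Hence, the pair $(m,n)$ contributes
  $f_i(m,n)\ell_i(m,n)+O(\kappa(m,n))$ points.

  The function $\kappa(n)=\sum_{m\mid n^2}\kappa(m,n)$ is multiplicative, with
  $\kappa(p^b)\le4(2b+1)$. Only the first three rows allow $b=1$, so
  $\kappa(p)$ is $3$ for $i=2$ and $2$ otherwise. In particular,
  $\kappa(p)\le r_i$. Write $n=qn'$ with coprime factors, $q$ squarefull and
  $n'$ squarefree. Then $\kappa(n)\ll q^{1/4}d_{r_i}(n')$, where $d_r$ is the
  $r$-fold divisor function. Therefore,
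  \[
    \sum_{n\le B}\kappa(n)\ll B(\log B)^{r_i-1}
    \sum_{q\text{ squarefull}}q^{-3/4}\ll B(\log B)^{r_i-1}.\qedhere
  \]
\end{proof}

\section{Counting}\label{sec:counting}

Let $W$ be a finite list of nonzero vectors in $\ZZ_{\ge0}^2$. We say that a
function $f$ has \emph{type $W$} and \emph{constant $\gamma$} if there is an
identity of formal Dirichlet series
\begin{equation}\label{eq:type}
  \sum_{m,n}\frac{f(m,n)}{m^{s_1}n^{s_2}}
  =\Bigl(\sum_{m,n}\frac{g(m,n)}{m^{s_1}n^{s_2}}\Bigr)
  \prod_{(a,b)\in W}\zeta(1+as_1+bs_2)
\end{equation}
in which $\sum|g(m,n)|(mn)^{1/24}<\infty$ and $\sum g(m,n)=\gamma$. The type
of $f_i$ records the densities of order $1/p$ in Lemma~\ref{lem:local}.

\begin{lemma}\label{lem:type}
  The function $f_i$ has type $W_i$ and constant $\prod_p\omega_{i,p}$, where
  \begin{align*}
    W_1&=\bigl((0,1),(0,1),(1,2),(2,2),(3,2),(4,2)\bigr), &
    W_4&=\bigl((0,1),(0,1)\bigr),\\
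    W_2&=\bigl((0,1),(0,1),(2,1),(4,2)\bigr), &
    W_5&=\bigl((0,1),(2,1),(4,2)\bigr),\\
    W_3&=\bigl((0,1),(0,1),(4,2)\bigr).
  \end{align*}
\end{lemma}

\begin{proof}
  Define $g$ by~\eqref{eq:type}. With $X=p^{-s_1}$ and $Y=p^{-s_2}$, its Euler
  factor is
  \[
    G_p=F_p\prod_{(a,b)\in W_i}\Bigl(1-\frac{X^aY^b}{p}\Bigr),\qquad
    \text{where}\quad F_p=\sum_{a\le2b}f_{i,p}(a,b)X^aY^b.
  \]
  We measure a series $\sum c_{a,b}X^aY^b$ by the submultiplicative norm
  $\sum|c_{a,b}|p^{(a+b)/24}$. For $a\le2b$, the norm of $X^aY^b$ is at most
  $p^{b/8}$. The table gives $f_{i,p}(a,b)\le2p^{-\lceil b/2\rceil}$, so the
  terms of $F_p$ with $b\ge3$ have total norm
  $\ll\sum_{b\ge3}bp^{b/8-\lceil b/2\rceil}\ll p^{-3/2}$. Reading off the
  terms with $b\le2$, we find that
  \[
    F_p=1+\sum_{(a,b)\in W_i}\frac{X^aY^b}{p}+O(p^{-3/2})
  \]
  in this norm. Each $X^aY^b/p$ here has norm at most $p^{-3/4}$, so
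  $G_p=1+O(p^{-3/2})$. This proves the convergence condition.

  By the last column of the table, $F_p(1,1)$ is $1+\#W_i/(p-1)$ for $i\ne3$,
  and $1+2/(p-1)+1/p$ for $i=3$. Multiplying by $(1-1/p)^{\#W_i}$ gives
  $G_p(1,1)=\omega_{i,p}$.
\end{proof}

\begin{lemma}\label{lem:mean}
  Let $f$ have type $(w_1,\dots,w_r)$, with $r\ge1$, and constant $\gamma$.
  Given a norm $\|\cdot\|$ on $\RR^2$, put
  \[
    h(m,n)=\exp\|(\log m,\log n)\|,\qquad
    \alpha=\vol\{t\in\RR_{\ge0}^r\mid\|t_1w_1+\dots+t_rw_r\|\le1\}.
  \]
  For $B\ge1$, we have
  \begin{align}
    \sum_{h(m,n)\le B}f(m,n)
      &=\alpha\gamma(\log B)^r+O\bigl((\log2B)^{r-1}\bigr),\label{eq:mean}\\
    \sum_{h(m,n)\le B}|f(m,n)|\sqrt{h(m,n)}
      &\ll\sqrt B\,(\log2B)^{r-1}.\label{eq:edge}
  \end{align}
\end{lemma}

\begin{proof}
  Put $L=\log B$. By~\eqref{eq:type}, the first sum equals
  $\sum_{m,n}g(m,n)\Sigma(\log m,\log n)$, where
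  \[
    \Sigma(y)=\sum_{\substack{k_1,\dots,k_r\ge1\\
      \|y+\sum_j(\log k_j)w_j\|\le L}}\frac1{k_1\cdots k_r}.
  \]
  Cut $\RR_{\ge0}$ into consecutive intervals $I_1,I_2,\dots$, where $I_k$ has
  length $1/k$. Every point of $I_k$ is within $1$ of $\log k$, and
  $\Sigma(y)$ is the volume of a union of boxes
  $I_{k_1}\times\dots\times I_{k_r}$. Let $R=\|y\|+\sum_j\|w_j\|$. By the
  triangle inequality, this union contains all $t\in\RR_{\ge0}^r$ with
  $\|\sum t_jw_j\|\le L-R$, and all its points satisfy
  $\|\sum t_jw_j\|\le L+R$. Hence,
  \[
    \alpha\max\{L-R,0\}^r\le\Sigma(y)\le\alpha(L+R)^r.
  \]
  It follows that
  $\Sigma(\log m,\log n)=\alpha L^r+O((\log2mn)^r(\log2B)^{r-1})$. Summing
  this against $g(m,n)$ proves~\eqref{eq:mean}.

  Replacing $g$ by $|g|$ in~\eqref{eq:type} gives a majorant of $|f|$ of the
  same type. By~\eqref{eq:mean} for this majorant, the sum of $|f|$ over
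  $M/2<h\le M$ is $O((\log2M)^{r-1})$ for $M\ge1$. Multiply by $\sqrt M$ and
  sum over $M=B,B/2,B/4,\dots$ to obtain~\eqref{eq:edge}.
\end{proof}

\section{Volume asymptotics}\label{sec:volumes}

We use Lemma~\ref{lem:mean} with the norms
\begin{equation}\label{eq:norms}
  \|(a,b)\|_i=
  \begin{cases}
    \max\{|a|,|b|\}, & i=1,4;\\
    \max\{|a|,|2b-a|\}, & i=2,3;\\
    \max\{|b|,|2b-a|\}, & i=5.
  \end{cases}
\end{equation}
The associated functions are $h_1=h_4=\max\{m,n\}$ and, for $m\mid n^2$,
\[
  h_2=h_3=\max\{m,n^2/m\},\qquad h_5=\max\{n,n^2/m\}.
\]
For $i\ge2$, let $\alpha_i$ be the volume attached to $W_i$ and $\|\cdot\|_i$
in Lemma~\ref{lem:mean}. Define $\alpha_1$ in the same way from the list
$W_1'$ obtained by deleting one copy of $(0,1)$ from $W_1$. In each case,
$\alpha_i$ is a volume in dimension $r_i$.

\begin{lemma}\label{lem:alpha}
  We have $8\alpha_1=C_1$, and $4\alpha_i=C_i$ for $i\ge2$.
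\end{lemma}

\begin{proof}
  For $i=2,3,4$, the polytopes are products of simplices, with
  $\alpha_2=\frac18\cdot\frac1{16}$, $\alpha_3=\frac18\cdot\frac14$, and
  $\alpha_4=\frac12$. The fifth is given by $2t_1\le1$ and
  $t_1+t_2+2t_3\le1$, so
  $\alpha_5=\frac14\int_0^{1/2}(1-t_1)^2\diff t_1=\frac7{96}$.

  For $i=1$, we use a contour integral, as is usual for characteristic
  functions of cones~\cite{BT}. Put $a=t_2+2t_3+3t_4+4t_5$ and
  $b=t_1+2(t_2+\dots+t_5)$. By homogeneity, $5!\,\alpha_1$ is the integral over
  $\RR_{\ge0}^5$ of
  \[
    e^{-\max\{a,b\}}=\frac1{2\pi\mathrm i}\int_{\Re s=1/2}
    \frac{e^{-sa-(1-s)b}}{s(1-s)}\diff s.
  \]
  Integrating over $t$ first and taking the residues at $s=0,-1,-2$, we get
  \[
    5!\,\alpha_1=\frac1{2\pi\mathrm i}\int_{\Re s=1/2}
    \frac{\diff s}{4s(1-s)^2(1+s)(4-s^2)}
    =\frac1{16}-\frac1{48}+\frac1{288}=\frac{13}{288}.\qedhere
  \]
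\end{proof}

\begin{lemma}\label{lem:length}
  For $m,n\le B$, we have $|\ell_1(m,n)-2\sqrt{Bn}|\le\min\{m,2\sqrt{Bn}\}$.
  Otherwise, $\ell_1(m,n)=0$.
\end{lemma}

\begin{proof}
  The second claim is clear. For the first, let $T=\sqrt{Bn}\le B$. The set
  defined by $|x|\le B$ and $|x(x+m)|\le T^2$ contains the intersection of the
  intervals $|x|\le T$ and $|x+m|\le T$, and it lies in their union. These two
  sets have measure $2T\mp\min\{m,2T\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concrete}]
  Let $\gamma_i=\prod_p\omega_{i,p}$ and $M_i=\sum_{m,n}f_i(m,n)\ell_i(m,n)$.

  For $i=2,4,5$, we have $H_i(\xx)=\max\{|x|,h_i(m,n)\}$. (For $i=2$, note
  that $n$ is the geometric mean of $m$ and $n^2/m$.) Thus $\ell_i$ is $2B$ if
  $h_i\le B$, and $0$ otherwise. By Lemma~\ref{lem:type} and~\eqref{eq:mean},
  \begin{equation}\label{eq:Mi}
    M_i=2\alpha_i\gamma_iB(\log B)^{r_i}+O\bigl(B(\log B)^{r_i-1}\bigr).
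  \end{equation}

  For $i=3$, we have $H_3=\min\{H_1,H_2\}$. Hence, $\ell_3=2B$ if $h_3\le B$,
  and $\ell_3=\ell_1$ otherwise. By Lemma~\ref{lem:length}, the function
  $\ell_1$ is supported on $h_1\le B$ and is at most $4\sqrt{Bh_1}$. So the
  pairs with $h_3>B$ contribute $O(B(\log B)^2)$, by~\eqref{eq:edge} applied
  to $f_3$ and $h_1$. Therefore, \eqref{eq:Mi} holds for $i=3$ as well.

  For $i=1$, we split off one factor $\zeta(1+s_2)$ in~\eqref{eq:type}. This
  gives $f_1(m,n)=\sum_{k\mid n}f'(m,n/k)/k$ for a function $f'$ of type
  $W_1'$ and constant $\gamma_1$, whence
  \[
    M_1=\sum_{m,n\le B}f'(m,n)\sum_{k\le B/n}\frac{\ell_1(m,kn)}k.
  \]
  We bound the minimum in Lemma~\ref{lem:length} by the geometric mean. The
  inner sum is then
  \[
    \sum_{k\le B/n}\left(\frac{2\sqrt{Bn}}{k^{1/2}}
    +O\Bigl(\frac{m^{1/2}(Bn)^{1/4}}{k^{3/4}}\Bigr)\right)
    =4B+O\bigl(\sqrt{Bn}+\sqrt{Bm}\bigr)=4B+O\bigl(\sqrt{Bh_1}\bigr).
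  \]
  Now~\eqref{eq:mean} and~\eqref{eq:edge}, applied to $f'$ and $h_1$, show that
  \[
    M_1=4\alpha_1\gamma_1B(\log B)^5+O\bigl(B(\log B)^4\bigr).
  \]
  In every case, the theorem follows from Lemmas~\ref{lem:first}
  and~\ref{lem:alpha}.
\end{proof}

\section{The leading constant}\label{sec:constant}

To deduce Theorem~\ref{thm:abstract}, we need the following description of
$\tS$, taken from~\cite[\S\,8]{Der09}, \cite{Der14},
and~\cite[Proposition~4.1]{FP}. The surface has a smooth model $\tSs$,
obtained from $\PP^2_\ZZ$ by successively blowing up five sections. The
equation
\[
  \e_1\e_9+\e_2\e_8+\e_4\e_5^3\e_6^2\e_7=0
\]
defines a $\mathbb G_{\mathrm m}^6$-torsor over $\tSs$ once we require the
indices of the vanishing coordinates to be contained in one of the sets
\begin{equation}\label{eq:sets}
  13,\quad 23,\quad 34,\quad 46,\quad 56,\quad 57,\quad 19,\quad 28,\quad 789
\end{equation}
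(written without braces and commas). The anticanonical sections
$x_0,\dots,x_4$ are
\[
  \e_2\e_3\e_4\e_5\e_6\e_7\e_8,\quad \e_1^2\e_2^2\e_3^3\e_4^2\e_6,\quad
  \e_1\e_2\e_3^2\e_4^2\e_5^2\e_6^2\e_7,\quad \e_3\e_4^2\e_5^4\e_6^3\e_7^2,\quad
  \e_7\e_8\e_9.
\]
The divisors $E_j=\{\e_j=0\}$ with $j\le7$ are projective lines over $\ZZ$
that meet transversally. They generate both $\Eff\tS$ and $\Pic\tS$, and the
only relation among them is the divisor $E_1+E_2+E_3-2E_5-E_6-E_7$ of
$x_2/x_3$. We have $D_i=\sum_{j\in J_i}E_j$, where $J_1,\dots,J_5$ are $7$,
$346$, $3467$, $34567$, $2346$, and we let $\tUs_i$ be the complement of this
divisor in $\tSs$.

For $i\ne3$, divide the coordinates that occur in $H_i$ by
$\prod_{j\in J_i}\e_j$. The resulting monomials are sections of $-K-D_i$
without a common zero on $\tSs$. Indeed, for $i=1,2,4,5$, three of them have
the supports
\[
  (123456,34567,89),\quad(2578,1234,4567),\quad(28,123456,4567),\quad
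  (578,1234,134567),
\]
respectively, and no set in~\eqref{eq:sets} meets all three. Hence, the $i$th
integrality condition describes $\tUs_i(\ZZ)$, and the maximum of the absolute
values of these monomials defines an adelic metric whose height on
$\tUs_i(\ZZ)$ is $H_i$.

In the same way, $x_0,\dots,x_4$ define a metric on $-K$. We metrize
$-K-D_3=(-K-D_1)+(-K-D_2)-(-K)$ accordingly, which gives the height
$H_1H_2/\max\{H_1,H_2\}=H_3$. (For $i=3$, a different quotient of metrics
defined by monomials without common zero is used in~\cite{DW}. The next proof
applies to it unchanged.)

\begin{lemma}\label{lem:tamagawa}
  We have $b_i-1=r_i$ and $c_{i,\fin}=\prod_p\omega_{i,p}$. Moreover,
  $\tau_{i,A}(D_A(\RR))$ is $8$ for $i=1$, and $4$ for $i\ge2$.
\end{lemma}

\begin{proof}
  Since $1\notin J_i$, the components of $D_i$ are linearly independent. So
  $\tU_i$ has no nonconstant units, and $\rk\Pic\tU_i=6-\#J_i$. As $\#A$ is
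  $1$ for $i=1$ and $2$ otherwise, we get $b_i-1=r_i$.

  At the finite places, we count points as in~\cite{BDOW}. Our metrics are
  those of the model $\tSs$, so Weil's formula gives
  $\tau_{i,p}(\tUs_i(\ZZ_p))=\#\tUs_i(\FF_p)/p^2$. Now
  $\#\tSs(\FF_p)=p^2+6p+1$, and a chain of $k$ lines has $kp+1$ points. The
  divisor $D_i$ is one chain for $i\ne3$, and two disjoint chains for $i=3$.
  This yields $\omega_{i,p}$.

  At the real place, we use that the adjunction isomorphisms are defined over
  $\ZZ$, which determines them up to sign. For $i\ge2$, the point $D_A$ has a
  lift to the torsor with $\e_1,\dots,\e_7\in\{0,1\}$ and $\e_8=-\e_9=1$. All
  maxima of monomials in the metric equal $1$ there, so a generator over $\ZZ$
  of the fiber has norm $1$, and the mass is $2^2$. For $i=1$, we identify
  $\PP^1_\ZZ$ with $E_7$ by $(y:z)\mapsto(1,1,1,1,z,1,0,y,-y)$. The monomials
  restrict to $yz,z^2,0,-y^2$, so the mass is
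  $2\int_\RR\max\{1,y^2\}^{-1}\diff y=8$.
\end{proof}

That the polytopes of the different faces fit together was observed
in~\cite{DW} and studied further in~\cite{BDOW}. In our coordinates, it comes
from a fan in the plane.

\begin{lemma}\label{lem:fan}
  We have $\sum_A\alpha_{i,A}=\alpha_i$.
\end{lemma}

\begin{proof}
  For $j\le7$, let $w_j$ be the pair of vanishing orders of $(x_3,x_2)$ along
  $E_j$, and put $u_j=w_j-(1,1)$. The $w_j$ with $j\notin J_i$ form the list
  $W_i$. The divisors $\operatorname{div}(x_3)-D_i$ and
  $\operatorname{div}(x_2)-D_i$ are log-anticanonical, and their difference is
  the relation among the $E_j$. Hence, the polytope defining $\alpha_{i,A}$ is
  given by $t_j\ge0$ and
  \[
    \sum_{j\notin J_i}t_jw_j+\sum_{E_j\in A}t_ju_j=(1,1).
  \]
  Its normalized volume can be computed by eliminating two variables whose
  coefficient vectors form a basis of $\ZZ^2$. For $i=1$, we take $w_1=(0,1)$
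  and $u_7=(1,0)$, and obtain $\alpha_1$.

  Let $i\ge2$. Along the chain $E_2,E_3,E_4,E_6,E_5,E_7$, the vectors $u_j$ are
  \[
    (-1,0),\quad(0,1),\quad(1,1),\quad(2,1),\quad(3,1),\quad(1,0).
  \]
  They turn clockwise, and any two consecutive ones form a basis of $\ZZ^2$.
  Write $(a,b)=\sum_{j\notin J_i}t_jw_j$. Then $\alpha_{i,A}$ is the volume of
  the set of nonnegative $(t_j)_{j\notin J_i}$ for which $(1-a,1-b)$ lies in
  the cone spanned by the two vectors belonging to $A$. These sets overlap in
  null sets, since no line through the origin contains both $(1,1)$ and $w_1$.
  The union of the cones is spanned by $u_3,u_6$ for $i=2,3$, by $u_3,u_7$ for
  $i=4$, and by $u_2,u_6$ for $i=5$. As $0\le a\le2b$, the resulting condition
  is $\|(a,b)\|_i\le1$ in each case, by~\eqref{eq:norms}.
\end{proof}

Lemmas~\ref{lem:alpha}, \ref{lem:tamagawa}, and~\ref{lem:fan} give
$c_{i,\infty}=C_i$. Thus Theorem~\ref{thm:abstract} follows from
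Theorem~\ref{thm:concrete} and Lemma~\ref{lem:tamagawa}, the sixth case being
obtained by transporting the fifth along the automorphism in the introduction.

\end{document}
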